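# Efficient post-selection along arbitrary world lines of monitored many-body circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditioning a monitored circuit on atypical measurement outcomes normally requires exponentially many runs. This cost is known to be avoidable for light-cone correlations of certain XYZ circuits, where the problem reduces to one qubit. We prove that it is avoidable in many-body brickwork circuits with arbitrary gates, provided the bulk is monitored in random bases at any nonzero rate. The post-selection can be arbitrarily strong and can follow any world line, or many separated ones. An auxiliary circuit, modified only within a logarithmic distance of the lines, generates the entire post-selected record and the conditional many-body state at polynomial cost. The logarithm is optimal, and without bulk mixing the task is PP-hard. We also show that the scaled cumulant generating function of the counts on a line stays smooth in the thermodynamic limit, at every counting field.

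## I. Introduction

A monitored quantum system can be described through its averaged state, which evolves under a channel, or through its trajectories, which are conditioned on the measurement record. The two can behave very differently. At low measurement rates the channel quickly forgets its input while the trajectories remain highly entangled [1]. Selecting trajectories with an atypical record by discarding runs is exponentially expensive.

The quantum Doob transform turns such rare trajectories into typical trajectories of an auxiliary dynamics [2–4]. For a many-body system, however, it involves the square root of an operator on the full Hilbert space, and need not be local or efficiently computable. Li, Jack, Bertini and Garrahan [5] avoided this difficulty by measuring along a light cone at infinite temperature, which leaves a single-qubit channel. They found families of XYZ gates and counting fields whose Doob channel arises from another XYZ circuit, and identified general gates and many-body channels as open directions. The same authors later solved a boundary-monitored East circuit, whose Doob transform involves circuits of linear depth [6]. Other many-body approaches use numerical tensor networks [7], or enlarge the system by a register [8].

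Here we give a rare-to-typical mapping for a general class of many-body circuits. It holds at finite times, for any product initial state, and at the level of individual trajectories. It is not perturbative in the bias, and includes conditioning on one specified sequence of outcomes. The key result is that a weakly monitored bulk screens arbitrary post-selection with exponentially small *relative* error.

Our proof uses hypercontractivity [9] and an expansion over blocks of light-cone size. Nelson et al. [10] combined these tools to compute output probabilities of noisy circuits that are unital everywhere. The new steps here are to control the whole Choi operator, and to allow arbitrary trace-non-preserving operations next to the unital region. Screening is a quantum analogue of ratio weak mixing in classical spin systems [11].

## II. Setup

Consider a ring of $N$ qubits, with $N$ even, evolved by $T$ brickwork layers from a pure or mixed product state $\rho_0$. Number the gates $g=1,\dots,G$ in time order. Each gate is a two-qubit instrument, comprising a unitary and any measurements, with Kraus operators $K_{g,a}$ and a bounded number of outcomes $a$. Gates may vary in space and time.

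Some gates are *marked* for post-selection and carry weights $w_{g,a}\ge0$. The others have $w_{g,a}=1$. The target is the joint state of record and system,

$$
\sigma=\frac1Z\sum_{\mathbf a}\Big(\prod_g w_{g,a_g}\Big)\,|\mathbf a\rangle\langle\mathbf a|\otimes \mathbb K_{\mathbf a}\rho_0\mathbb K_{\mathbf a}^\dagger ,
\tag{1}
$$

where $\mathbb K_{\mathbf a}=K_{G,a_G}\cdots K_{1,a_1}$ and $Z>0$ is the normalisation. Counting fields correspond to $w_{g,a}=e^{-s_a}$, and hard post-selection to $w_{g,a}\in\{0,1\}$.

A *world line* is a sequence of sites with $|x(t+1)-x(t)|\le1$. The measurements of Ref. [5] lie on the line $x(t)=t$.

Let $\mathcal D_S$ be the *erasure* channel, which replaces the qubits in $S$ by the maximally mixed state. Let $\mathcal N=\lambda\,\mathrm{id}+(1-\lambda)\mathcal D$ be the single-qubit depolarising channel, with $0<\lambda<1$ fixed. We assume that the averaged channel of each unmarked gate has the form

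$$
\Lambda_g=\sum_aK_{g,a}\cdot K_{g,a}^\dagger=\Lambda'_g\circ(\mathcal N\otimes\mathcal N),
\tag{2}
$$

with $\Lambda'_g$ a unital channel. Marked gates are unrestricted. Appendix A verifies Eq. (2) for two schemes, at every rate $0<p\le1$:

1. The unitaries are arbitrary. Before each of them, each qubit is measured with probability $p$ in a random Pauli basis.
2. The unitaries come from a finite set of matrices with no vanishing entry. Before and after each of them, each qubit is measured with probability $p$ in the computational basis.

Nothing is assumed about the entanglement of trajectories, so the results apply on both sides of a measurement-induced transition.

## III. Reweighting of trajectories and locality of the Doob transform

The finite-time Doob transform [3,4] is built from the backward recursion

$$
l_G=\mathbb 1,\qquad l_{g-1}=\sum_a w_{g,a}K_{g,a}^\dagger\, l_g\,K_{g,a}.
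\tag{3}
$$

Starting from the normalised state $l_0^{1/2}\rho_0\,l_0^{1/2}$, the Kraus operators

$$
\tilde K_{g,a}=\sqrt{w_{g,a}}\;l_g^{1/2}K_{g,a}\,l_{g-1}^{-1/2}
\tag{4}
$$

generate $\sigma$ exactly. But $l_g$ spreads over the whole ring. Truncating it with a small additive error is not sufficient, because post-selection can amplify that error by $1/Z$. We need a truncation with small relative error, whatever the weights.

### A. Screening of post-selection

Write $\mathcal X\preceq\mathcal Y$ when $\mathcal Y-\mathcal X$ is completely positive (CP). This order is preserved by composition with CP maps, and hence by any post-selection.

A *slab* consists of $2m$ consecutive layers, and a *block* is an interval of between $4m$ and $8m$ sites. Let $\Phi$ be the weighted CP map of a slab, summed over outcomes. Let $\Phi^B$ be the same map with $\mathcal D_B$ inserted after layer $m$.

**Lemma 1 (screening).** *There are integers $b$ and $m_0$, depending only on $\lambda$, with the following property. Let $m\ge m_0$, and let $B$ be the middle one of $2b+1$ consecutive disjoint blocks. Suppose that all gates of the slab touching these blocks are unmarked and obey Eq. (2). Then*

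$$
(1-\epsilon)\,\Phi^B\preceq\Phi\preceq(1+\epsilon)\,\Phi^B,\qquad \epsilon=4\lambda^{m/16},
\tag{5}
$$

*whatever CP maps make up the other gates.*

The proof is in Appendices B and C. In outline, conditioning outside the blocks can favour a fluctuation by a factor $e^{O(m)}$. Carrying that fluctuation across one block costs $\lambda^{\Omega(m)}$, so a fixed number of blocks suffices to suppress it.

### B. Local circuit generating the rare trajectories

Lemma 1 allows us to erase all blocks far from the marked gates when computing $l_g$. The erasures enter only this classical computation. They are never applied to the physical qubits.

**Theorem 1.** *For each $\lambda<1$ there is a constant $C$ such that the following holds. Let $0<\delta<1$ and $R=C\log(NT/\delta)$. Suppose that every marked gate lies within distance $\log(NT/\delta)$ of a world line, and that distinct lines stay more than $2R$ apart. Then there is an auxiliary monitored circuit on the same ring, using no post-selection, such that:*

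*(a) its record and final state are jointly within trace distance $\delta$ of $\sigma$;*

*(b) its gates and initial state differ from the original ones only within distance $R$ of the lines;*

*(c) it can be computed classically, and implemented with nearest-neighbour gates and measured ancillas, at cost $\mathrm{poly}(NT/\delta)$.*

*The classical computation also gives $\log Z$ to within $\delta$. Neither $C$ nor the polynomial depends on the gates or the weights.*

The construction is in Appendix D. For one line there is no separation condition. With many lines, the marked stripes can contain a fixed fraction of all gates, so $Z$ can be exponentially small in $NT$.

Post-selected infinite-temperature correlators follow at any separation, on or off the light cone. One decomposes the initial single-site operator into eigenprojectors, applies Theorem 1 to each resulting product state, and combines the results using the values of $Z$.

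### C. Large deviations in the thermodynamic limit

Ref. [5] found a sharp crossover in the counting statistics of its single-qubit channel. One may ask whether an infinite bulk can turn such a crossover into a transition. Under Eq. (2) it cannot.

Take all unmarked gates identical. In each layer mark the gate on the line $x(t)=vt$, with $v\in\{0,\pm1\}$. Give the marked gates a common instrument that also obeys Eq. (2), with weights $e^{-sq_a}$ for real $q_a$. The scaled cumulant generating function (SCGF) is $\theta_N(s)=\lim_{T\to\infty}T^{-1}\log Z$.

**Theorem 2.** *As $N\to\infty$, $\theta_N$ converges exponentially fast in $N$, uniformly in real $s$. The limit is infinitely differentiable on the whole real axis.*

The proof is in Appendix E.

### D. Examples: limits of the mapping

**The logarithmic window is necessary.** Take scheme 1 with SWAP gates, at infinite temperature, on a ring large enough that nothing wraps around. Each left-moving qubit evolves independently and meets the line $x(t)=t$ once. Measure $\sigma_z$ on it there and post-select the outcome $+1$.

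Consider the bulk measurement on that qubit $r$ layers earlier. The outcomes $\sigma_z=\pm1$ originally have probability $p/6$ each. After post-selection they have probabilities $(p/6)(1\pm\lambda^r)$. There are $T-r$ independent copies of this biased coin, so the two laws differ in total variation by at least $c\min(1,\sqrt{T-r}\,\lambda^r)$, where $c>0$ depends only on $p$.

For $r=R+1$, the past light cones of these measurements avoid the window of radius $R$. No circuit obeying (b) can then change their law. For small $\delta$, property (a) therefore forces $R=\Omega(\min\{T,\log(T/\delta)\})$.

**Bulk mixing is necessary.** Suppose that the bulk is unitary, and that only site $0$ is measured, in every layer, with a fixed counting field $s\ne0$. Then an efficient sampler for $\sigma$ would imply $\mathsf{BQP}=\mathsf{PP}$.

Indeed, $\mathsf{PP}$ is decided by polynomial-size circuits post-selected on a flag qubit, with success probability at least $2^{-\mathrm{poly}}$ [12]. Run such a circuit on the other sites while site $0$ holds $|0\rangle$. Then swap the flag onto site $0$ and leave it there for $k$ layers, choosing its encoding according to the sign of $s$. The failed branch acquires the relative weight $e^{-|s|k}$, which makes it negligible for polynomial $k$.

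The setting of Ref. [5] escapes this obstruction because each qubit arriving at the light cone is maximally mixed and independent of the past.

## IV. Conclusion

Any nonzero amount of bulk mixing makes arbitrarily strong post-selection along world lines efficient in one dimension. Compared with Ref. [5], the gates, weights, line and product initial state are unrestricted, the channel is a many-body one, and the full conditional state is reproduced.

The price is condition (2), a controllable error $\delta$, and auxiliary operations on logarithmically many qubits. We have not classified when the auxiliary circuit can consist of two-qubit unitaries alone. The degree of our polynomial grows as $\lambda\to1$, so the bound is asymptotic rather than practical at small rates. Nor does the theorem cover fixing the entire bulk record.

Natural next cases are higher dimensions, and circuits whose bulk measurements preserve a symmetry. The latter include XYZ gates monitored only in the computational basis, which violate Eq. (2).

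## Appendix A: Monitoring schemes

Since $\mathcal D=\frac14\sum_\tau\tau\cdot\tau$, where $\tau$ runs over the identity and the three Pauli matrices, a single qubit obeys

$$
\tau\cdot\tau\preceq4\mathcal D,\qquad (1-\lambda)\mathcal D\preceq\mathcal N\preceq4\mathcal D .
\tag{A1}
$$

For a linear map on $n$ qubits, define the Choi operator

$$
J(\mathcal X)=\sum_P\mathcal X(P)\otimes\bar P,
$$

where $P$ runs over Pauli strings and the bar denotes complex conjugation. It is multiplicative under tensor products, it is positive exactly for CP maps, and it equals $\mathbb 1$ for complete erasure.

In scheme 1 the averaged measurement is $\mathcal N$ with $\lambda=1-2p/3$, which gives Eq. (2).

In scheme 2 let $u$ be the smallest squared modulus of a gate entry. The branch in which all four measurements occur shows that $\Lambda\succeq\kappa\mathcal D_{12}$, with $\kappa=4up^4$. Define the unital, trace-preserving map

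$$
\Lambda'=\Lambda\circ(\mathcal N^{-1})^{\otimes2}
=\lambda^{-2}\big[\Lambda-(1-\lambda)\Lambda(\mathcal D_1+\mathcal D_2)+(1-\lambda)^2\mathcal D_{12}\big].
$$

Every two-qubit channel has $\operatorname{tr}J=16$ and is therefore $\preceq16\mathcal D_{12}$. Hence $\Lambda'$ is CP for $\lambda=1-\kappa/32$.

## Appendix B: Smoothing of Choi operators

On $n$ qubits let $\|X\|_q=(2^{-n}\operatorname{tr}|X|^q)^{1/q}$, and let $\|\cdot\|$ be the operator norm. A *noisy layer* is a map $\mathcal C\circ\mathcal N^{\otimes n}$ in which $\mathcal C$ is a contraction for every $\|\cdot\|_q$, $1\le q\le\infty$. Unital channels are such contractions, as are left and right multiplication by unitaries.

We use King's theorem [9]: for $1<q\le q'<\infty$ and $\lambda^2\le(q-1)/(q'-1)$,

$$
\|\mathcal N^{\otimes n}(X)\|_{q'}\le\|X\|_q .
\tag{B1}
$$

This holds for all matrices $X$, since for CP maps the induced norm is attained on positive ones [13].

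**Lemma 2.** *Let $3n\lambda^h\le1$, and let $\Phi_1,\Phi_2,\Phi_3$ each be a product of $h$ noisy layers. For every linear map $\mathcal X$,*

$$
\|J(\Phi_3\mathcal X\Phi_2\Phi_1)\|\le11\,\|\mathcal X\|_{2\to2}.
$$

*Proof.* Iterating Eq. (B1) gives $\|\Phi_3(X)\|_q\le\|X\|_2$ for $q=1+\lambda^{-2h}\ge n$. Since $\|Y\|\le2^{n/q}\|Y\|_q$, we obtain $\|\Phi_3(X)\|\le2\|X\|_2$. The same holds for $\Phi_1^\dagger$, because $\mathcal C^\dagger$ is also a contraction by duality.

Now regard maps as matrices acting on Hilbert–Schmidt space. The singular values of $\mathcal N^{\otimes n}$ are $\lambda^{|P|}$, where $|P|$ is the weight of the Pauli string. Hölder's inequality with $h$ equal exponents bounds the sum of the singular values of $\Phi_2$ by

$$
\sum_P\lambda^{h|P|}=(1+3\lambda^h)^n\le e .
$$

Thus $\mathcal X\Phi_2(Y)=\sum_kc_kE_k\,2^{-n}\operatorname{tr}(F_k^\dagger Y)$, with $\|E_k\|_2=\|F_k\|_2=1$, $c_k\ge0$ and $\sum_kc_k\le e\|\mathcal X\|_{2\to2}$. The Choi operator in question equals

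$$
\sum_kc_k\,\Phi_3(E_k)\otimes\overline{\Phi_1^\dagger(F_k)} ,
$$

whose norm is at most $4e\|\mathcal X\|_{2\to2}$. ∎

## Appendix C: Proof of screening

Label the blocks $-b,\dots,b$, with $B$ as block $0$. The *centre* of a block is a bond dividing it into halves of between $2m$ and $4m$ sites. Put $\mathcal Q_S=\mathrm{id}-\mathcal D_S$. The maps $\mathcal D_S$ and $\mathcal Q_S$ are commuting orthogonal projectors. Insertions in the slab are always made after layer $m$.

Define

$$
\eta=\lambda^{m/8},\qquad\zeta=\eta^{1/4},\qquad A=[4/(1-\lambda)]^{8m}.
$$

Choose $b$ so that $\lambda^{b/32}[4/(1-\lambda)]^{16}\le1/4$. Then

$$
2A^2\zeta^b<1 .
\tag{C1}
$$

Choose $m_0$ so that, for $m\ge m_0$, we have $\zeta<1/2$ and Lemma 2 applies with $h=\lfloor m/4\rfloor$ to every $n\le8m(2b+1)$.

### 1. Cuts and segments

An erased block cuts the slab at its centre. After the erasure, unitality keeps a region maximally mixed, and this region shrinks by at most one site per layer on each side. Before the erasure, trace preservation gives the same statement for the region that is traced out. Both regions contain the centre for all $m$ layers. Every gate on that bond can therefore be replaced by $\mathcal D\otimes\mathcal D$ without changing the map.

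Consider the segment between the centres of two of our blocks. On its two end qubits, let the halves of the cut gates be either $\mathcal D$ or maps $X\mapsto\tau\mathcal N(X)\tau'$, with Pauli matrices $\tau,\tau'$. All its layers are then noisy layers. Insert $\mathcal Q$ on each of the $k\ge1$ intervening blocks, allowing erasures on the end half-blocks. We claim that its Choi operator $W$ obeys

$$
\|W\|\le\eta^k .
\tag{C2}
$$

Let $S^+$ be the interval $S$ enlarged by one site on each side. If the gates of a layer $\mathcal L$ that touch $S$ are unital, then $\mathcal Q_S\mathcal L\mathcal D_{S^+}=0$, so

$$
\mathcal Q_S\mathcal L=\mathcal Q_S\mathcal L\mathcal Q_{S^+}.
$$

Use this to propagate the projectors on every second block backwards through $m-2h\ge m/2$ layers. The enlarged intervals remain disjoint and do not reach the end qubits. On their joint range, Pauli strings have weight at least $\lceil k/2\rceil$, so each layer contracts the 2-norm by $\lambda^{\lceil k/2\rceil}$.

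Apply Lemma 2, with the first $2h$ layers as $\Phi_2\Phi_1$ and the last $h$ as $\Phi_3$. It gives $\|W\|\le11\lambda^{km/4}=11\eta^{2k}\le\eta^k$, proving the claim.

If both ends are cut by erasures and no $\mathcal Q$ is inserted, then $W-\mathbb 1$ is the Choi operator obtained by inserting one $\mathcal Q$ on the entire segment. This projector commutes with all the layers, so the same argument gives

$$
\|W-\mathbb 1\|\le11\lambda^{m/2}\le\tfrac12 .
\tag{C3}
$$

### 2. Terms of the expansion

Fix a vector $|v\rangle$ in the Choi space of the whole ring. Consider a term with $\mathcal Q$ on $k\ge1$ consecutive blocks. Suppose that each of the two bounding blocks is either erased or is a *wall*, meaning block $\pm b$ with no insertion. Further blocks may be erased.

Let $Y$ be the Choi operator of this term. Let $Y'$ be the one obtained by erasing the $k$ blocks and both bounding blocks instead. If there are $\nu\in\{0,1,2\}$ walls, then

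$$
|\langle v|Y|v\rangle|\le\eta^kA^\nu\langle v|Y'|v\rangle .
\tag{C4}
$$

For $\nu=0$ the two cuts give $Y=O\otimes W$ and $Y'=O\otimes\mathbb 1$, where the outer factor $O$ is positive. Equation (C4) follows from Eq. (C2).

At a wall, expand each of the $m$ gates on its centre in two-qubit Pauli strings,

$$
\Lambda'=\sum_{\alpha,\beta}\chi_{\alpha\beta}P_\alpha\cdot P_\beta .
$$

Here $\chi\ge0$ and $\operatorname{tr}\chi=1$, so $\sum|\chi_{\alpha\beta}|\le16$. Each resulting term factorises as $O_{\boldsymbol{\alpha\beta}}\otimes W$, and $W$ obeys Eq. (C2).

All other outer operations are CP. Expanding them in Kraus operators gives $O_{\boldsymbol{\alpha\beta}}=F_{\boldsymbol\alpha}F_{\boldsymbol\beta}^\dagger$ for suitable rectangular matrices $F_{\boldsymbol\alpha}$. By Cauchy–Schwarz,

$$
|\langle v|O_{\boldsymbol{\alpha\beta}}\otimes W|v\rangle|
\le\|W\|\max_{\boldsymbol\alpha}\langle v|O_{\boldsymbol{\alpha\alpha}}\otimes\mathbb 1|v\rangle .
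$$

On the right-hand side, use Eq. (A1) to replace the outer halves of the wall gates by $\mathcal D$, at a cost $4^m$. Then erase the outer half of the wall block, at a cost of at most $4^{4m}$. The result is $Y'$. The total cost per wall is at most $16^m4^m4^{4m}\le A$, which proves Eq. (C4).

### 3. A maximum principle

For $-b\le i\le0\le j\le b$, let $z_{ij}\ge0$ be the expectation in $|v\rangle$ of the Choi operator with blocks $i,\dots,j$ erased. Let $z=\langle v|J(\Phi)|v\rangle$. We must compare $z$ with $z_{00}$.

The difference $z-z_{00}$ has $\mathcal Q$ on block $0$. Insert $\mathrm{id}=\mathcal D+\mathcal Q$ on successive blocks in both directions, stopping at the first $\mathcal D$ or on reaching a wall. Equation (C4) gives

$$
|z-z_{00}|\le\sum_{i<0<j}\eta^{j-i-1}A^{\nu_{ij}}z_{ij},
\tag{C5}
$$

where $\nu_{ij}=\delta_{i,-b}+\delta_{j,b}$. Expanding only to the left gives, for $-b<i<0$,

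$$
|z_{i+1,j}-z_{ij}|\le\sum_{i'=-b}^{i-1}\eta^{i-i'}A^{\delta_{i',-b}}z_{i'j}.
\tag{C6}
$$

We also have the cruder bound

$$
z_{-b,j}\le2A\,z_{0j}.
\tag{C7}
$$

To see this, start with blocks $0,\dots,j$ erased, and erase block $-b$ as well. The next layer begins with $\mathcal N\succeq(1-\lambda)\mathcal D$, so this increases the Choi operator by a factor of at most $A$. The segment between the centres of blocks $-b$ and $0$ is now a tensor factor. By Eq. (C3), erasing it costs at most another factor of 2. The mirror images of Eqs. (C6) and (C7) hold as well.

Set $y_{ij}=\zeta^{j-i}A^{\nu_{ij}}z_{ij}$. We claim that $y_{00}$ is the largest of these numbers. Otherwise there is a positive maximum at some $(i,j)\neq(0,0)$, and by reflection we may take $i<0$.

- If $i=-b$, Eqs. (C7) and (C1) give $y_{-b,j}\le2A^2\zeta^by_{0j}<y_{-b,j}$, a contradiction.
- If $i>-b$, maximality bounds the right-hand side of Eq. (C6) by $z_{ij}\sum_{k\ge1}(\eta/\zeta)^k\le z_{ij}/2$. Then $y_{i+1,j}\ge y_{ij}/(2\zeta)>y_{ij}$, again a contradiction.

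Substituting $A^{\nu_{ij}}z_{ij}\le\zeta^{i-j}z_{00}$ in Eq. (C5) yields

$$
|z-z_{00}|\le\frac{z_{00}}{\eta}\Big[\sum_{k\ge1}(\eta/\zeta)^k\Big]^2\le4\eta^{1/2}z_{00}=\epsilon z_{00}.
$$

Since $|v\rangle$ was arbitrary, this is Eq. (5). ∎

## Appendix D: Construction of the auxiliary circuit

### 1. Truncated recursion

Choose $m=O(\log(NT/\delta))$ with $m\ge\max\{m_0,\log(NT/\delta)\}$ and $\epsilon\le\delta/(2NT)$. Choose $C$ so that $R\ge8m(b+3)$. Divide time into slabs $k=1,\dots,n$, of which only the first may be shorter than $2m$.

In each later slab, tile the ring by blocks. Call a block *far* if it meets the hypothesis of Lemma 1. If the ring is too small to contain far blocks, it lies entirely within distance $R$ of a line and no truncation is needed.

Let $\hat\Phi_k$ be the slab map $\Phi_k$ with all far blocks erased. We can insert these erasures one at a time, because an erasure can be absorbed into the preceding $\Lambda'_g$ without violating Eq. (2). Lemma 1 gives

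$$
e^{-\gamma}\hat\Phi_k\preceq\Phi_k\preceq e^{\gamma}\hat\Phi_k,\qquad\gamma=N\epsilon .
\tag{D1}
$$

Define

$$
L_n=\mathbb 1,\qquad L'_k=\Phi_k^\dagger(L_k),\qquad L_{k-1}=\hat\Phi_k^\dagger(L_k)\quad(k\ge2).
$$

Within slab $k$, define $l_g$ by Eq. (3), starting from $L_k$ and ending at $L'_k$. Equation (D1) implies

$$
e^{-\gamma}L_{k-1}\le L'_k\le e^{\gamma}L_{k-1}.
\tag{D2}
$$

These operators are local. The adjoint of an unmarked gate fixes the identity, so the recursion spreads an operator by at most one site per layer. Each round of erasures confines it to the blocks that are not far. Those blocks lie within distance $8m(b+1)+3m+1$ of a line. At most $3m$ further layers pass before the next round or the end of the exact propagation, and the line moves by at most $2m$ sites per slab.

It follows by induction that every $l_g$ is a tensor product over the lines, with each factor acting within distance $R$ of its line.

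### 2. Auxiliary operations

Within a slab use Eq. (4), taking inverses on the range of $l_{g-1}$. Then $\sum_a\tilde K_{g,a}^\dagger\tilde K_{g,a}$ is the projector onto that range, and we complete the instrument arbitrarily on the complement. The operators obey

$$
\tilde K_{g,a}\,l_{g-1}^{1/2}=\sqrt{w_{g,a}}\;l_g^{1/2}K_{g,a}.
\tag{D3}
$$

This holds also for singular $l_{g-1}$, since by Eq. (3) the right-hand side vanishes on its kernel. For an unmarked gate that does not touch the qubits on which $l_g$ acts, the original $K_{g,a}$ satisfies Eq. (D3) and is kept. Every other gate involves the factor of only one line.

Between slabs $k-1$ and $k$ apply a unitary $u_k$, the polar part of

$$
M_k=(L'_k)^{1/2}L_{k-1}^{-1/2}.
$$

It factorises over the lines. By Eq. (D2), the singular values of $M_k$ on the range of $L_{k-1}$ lie in $[e^{-\gamma/2},e^{\gamma/2}]$. On that range, therefore, $\|u_k-M_k\|\le\gamma$.

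The initial state is $(L'_1)^{1/2}\rho_0(L'_1)^{1/2}$, normalised. It differs from $\rho_0$ only in the windows. This proves (b).

### 3. Error and cost

Purify $\rho_0$ and keep the outcomes in coherent registers. Let $\psi_k$ be the unnormalised weighted vector of the original circuit after slab $k$, and put $\phi_k=L_k^{1/2}\psi_k$. Let $V_k$ be the isometry of the auxiliary slab. Equations (D2) and (D3) give

$$
\phi_1=V_1(L'_1)^{1/2}\psi_0,\qquad\phi_k=V_kM_k\phi_{k-1},\qquad\phi_n=\psi_n .
$$

Replacing $M_k$ by $u_k$ changes the normalised vector by at most $2\gamma$. The later auxiliary operations are isometries, so these errors add to at most $2T\gamma\le\delta$. Measuring the record and discarding the purification proves (a).

Moreover $\|\phi_k\|^2/\|\phi_{k-1}\|^2\in[e^{-\gamma},e^\gamma]$ and $\|\phi_n\|^2=Z$. Hence

$$
\big|\log Z-\log\operatorname{tr}(L'_1\rho_0)\big|\le T\gamma .
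\tag{D4}
$$

There are $O(NT)$ auxiliary operations, each an isometry on $O(R)$ qubits. Each can be compiled into $2^{O(R)}=\mathrm{poly}(NT/\delta)$ elementary gates [14], and routing them between neighbours preserves this bound. The classical computation consists of $O(NT)$ operations on matrices of polynomial dimension. For rational input data the $l_g$ have polynomial bit length, so finite precision adds only polynomial cost. This proves (c). ∎

## Appendix E: Smoothness of the SCGF

Let $\Phi_s$ be the weighted map of $N$ consecutive layers, which form a period of the evolution. Constants below are independent of $N$ and locally uniform in $s$.

### 1. Derivative bounds at finite size

Let site $x$ lie at a sufficiently large distance $d$ from the initial position of the line. Apply Lemma 1 to the first $2m$ layers, with $m=\lfloor d/(8b+8)\rfloor$, blocks of length $4m$, and $x$ adjacent to the centre of $B$.

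The map with $B$ erased does not depend on the input at $x$, by Appendix C.1. Thus $\Phi_s$ and $\Phi_s\mathcal D_x$ bound each other in the CP order, up to a factor $1+O(e^{-cd})$.

For the boundedly many remaining sites, the same holds with a constant factor. This follows by removing the bounded weights from the first layer and using Eq. (A1). Multiplying the factors over all sites gives

$$
C_1^{-1}\,\Phi_s\mathcal D_{\rm all}\preceq\Phi_s\preceq C_1\,\Phi_s\mathcal D_{\rm all}.
$$

Consequently every nonzero $\Phi_s^\dagger(X)$ with $X\ge0$ is positive definite, with condition number at most $C_1^2$. This applies to the leading eigenoperator $l\ge0$ of $\Phi_s^\dagger$, whose eigenvalue is therefore $e^{N\theta_N(s)}$ for every initial state.

For complex $z$ define

$$
\Psi_z(X)=e^{-N\theta_N(s)}\,l^{-1/2}\,\Phi_{s+z}^\dagger\big(l^{1/2}Xl^{1/2}\big)\,l^{-1/2},
$$

where $\Phi^\dagger_{s+z}$ is continued analytically in the weights. The map $\Psi_0$ is unital and CP, and its nonzero outputs on positive inputs have condition number at most $C_1^4$. Shifting a Hermitian $X$ so that its lowest eigenvalue is zero shows that $\Psi_0$ contracts its spectral width by $1-C_1^{-4}$. The powers of $\Psi_0$ thus converge to a rank-one projection, exponentially and uniformly in $N$.

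The maps $\Psi_z$ and $\Psi_0$ share their Kraus operators and differ by the factors $e^{-z\sum q_a}$, summed over $N$ marked gates. In the norm induced by the operator norm,

$$
\|\Psi_z-\Psi_0\|\le e^{|z|N\max|q_a|}-1 .
$$

Analytic perturbation theory [15] gives a simple dominant eigenvalue $\mu(z)$, analytic for $|z|\le c/N$, with $|\mu(z)-1|\le1/2$. For real $z$ we have $\theta_N(s+z)=\theta_N(s)+N^{-1}\log\mu(z)$. Cauchy's estimate then gives

$$
|\theta_N^{(k)}(s)|\le C_kN^{k-1}\qquad(k\ge1).
\tag{E1}
$$

### 2. The thermodynamic limit

Run the recursion of Appendix D on rings of sizes $N$ and $N+2$, with maximally mixed initial states and $m=\lfloor N/(40(b+3))\rfloor$. Choose tilings that agree within distance $2N/5$ of the line. The recursion involves only gates within distance $N/5$ of the line, so both rings give the same estimate of $Z$.

By Eq. (D4), the difference $f_N=\theta_{N+2}-\theta_N$ obeys $|f_N|\le Ce^{-cN}$, with constants independent of $s$. This proves the convergence.

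On a compact interval, the Landau–Kolmogorov inequality in the supremum norm reads

$$
\|f^{(k)}\|\le C_k\big(\|f\|+\|f\|^{1/2}\|f^{(2k)}\|^{1/2}\big).
$$

With Eq. (E1) it gives $\|f_N^{(k)}\|\le C'_kN^ke^{-cN/2}$, which is summable over $N$. Every derivative of $\theta_N$ therefore converges locally uniformly, and the limit is smooth. ∎

## References

[1] B. Skinner, J. Ruhman and A. Nahum, Phys. Rev. X **9**, 031009 (2019); Y. Li, X. Chen and M. P. A. Fisher, Phys. Rev. B **100**, 134306 (2019).

[2] J. P. Garrahan and I. Lesanovsky, Phys. Rev. Lett. **104**, 160601 (2010).

[3] F. Carollo, J. P. Garrahan, I. Lesanovsky and C. Pérez-Espigares, Phys. Rev. A **98**, 010103(R) (2018).

[4] D. Cilluffo et al., *Microscopic biasing of discrete-time quantum trajectories*, arXiv:2007.15659; M. Cech, I. Lesanovsky and F. Carollo, Phys. Rev. Lett. **131**, 120401 (2023).

[5] J. Li, R. L. Jack, B. Bertini and J. P. Garrahan, *Efficient post-selection in light-cone correlations of monitored quantum circuits*, arXiv:2408.13096.

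[6] J. Li, B. Bertini, J. P. Garrahan and R. L. Jack, *Exact large deviations and emergent long-range correlations in sequential quantum East circuits*, arXiv:2509.07182.

[7] M. Cea, M. Cech, F. Carollo, I. Lesanovsky and M. C. Bañuls, *Large deviations and conditioned monitored quantum systems: a tensor network approach*, arXiv:2603.24225.

[8] J. Li, *Optimal controlled quantum instrument for monitored many-body dynamics*, arXiv:2611.33472.

[9] C. King, *Hypercontractivity for semigroups of unital qubit channels*, arXiv:1210.8412, extending A. Montanaro and T. J. Osborne, *Quantum boolean functions*, Chicago J. Theor. Comput. Sci. (2010).

[10] J. Nelson, J. Rajakumar, C. Yin, Y. F. Zhang and M. J. Gullans, *A polynomial-time classical sampler for noisy quantum circuits from statistical mechanics*, arXiv:2610.00548.

[11] K. S. Alexander, Probab. Theory Relat. Fields **110**, 441 (1998); see also F. Martinelli, E. Olivieri and R. H. Schonmann, Commun. Math. Phys. **165**, 33 (1994).

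[12] S. Aaronson, Proc. R. Soc. A **461**, 3473 (2005).

[13] J. Watrous, Quantum Inf. Comput. **5**, 58 (2005); K. M. R. Audenaert, Linear Algebra Appl. **430**, 1436 (2009).

[14] R. Iten, R. Colbeck, I. Kukuljan, J. Home and M. Christandl, Phys. Rev. A **93**, 032318 (2016).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).
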